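# Distributional and classical topological complexity differ for torsion-free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the distributional topological complexity of a torsion-free group can be smaller than its topological complexity. The difference can be arbitrarily large, even for closed aspherical manifolds. We also disprove the conjecture of Jauhari and Knudsen that the distributional invariant equals their permutational lower bound. Along the way we determine the topological complexity of all higher-dimensional Klein bottles.

## 1. Introduction

Let $X$ be path-connected and $r\ge2$. Let $e_r:X^{[0,1]}\to X^r$ evaluate a path at $r$ equally spaced times. The *topological complexity* $\mathrm{TC}_r(X)$ is the least $j$ such that $X^r$ is covered by $j+1$ open sets over which $e_r$ has sections [Fa, Ru].

The *distributional* (or *analog*) *topological complexity* $\mathrm{dTC}_r(X)$ is the least $j$ such that one can continuously assign to each point of $X^r$ a probability measure on its fibre, supported on at most $j+1$ paths [DJ, KW, Ja]. We omit $r$ when $r=2$. The invariants of a group $G$ are those of $K(G,1)$.

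### Previous results

The two invariants differ drastically for finite groups. For torsion-free groups, all previous results have pointed towards equality.

- Knudsen and Weinberger [KW] proved that distributional and classical Lusternik–Schnirelmann category agree for every torsion-free group.
- Dranishnikov [Dr] proved $\mathrm{dTC}=\mathrm{TC}$ for a class containing the torsion-free hyperbolic and nilpotent groups. He recorded the general torsion-free case as an open problem.
- Jauhari and Knudsen [JK] extended this equality to all $r$ and to further classes, such as bi-orderable groups.

Jauhari and Knudsen also introduced an invariant $\mathrm{TC}_{\mathcal P_r}(G^r)$, which we abbreviate to $\mathrm{pTC}_r(G)$. It satisfies
$$\mathrm{pTC}_r(G)\le \mathrm{dTC}_r(G)\le \mathrm{TC}_r(G).\tag{1}$$
They conjectured that the first inequality is an equality for torsion-free $G$, and asked whether either inequality can be strict for such $G$. They noted that their criterion for equality fails for the Klein bottle group, and left that case open.

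### New results

Davis's $n$-dimensional Klein bottle $K_n$ is the mapping torus of $-1$ on the torus $T^{n-1}$.

**Theorem A.** *For all $n\ge2$ and $r\ge2$,*
$$\mathrm{pTC}_r(\pi_1K_n)=\mathrm{dTC}_r(K_n)=rn-1,\qquad \mathrm{TC}_r(K_n)=rn.$$

In particular, the ordinary Klein bottle has $\mathrm{dTC}=3$ and $\mathrm{TC}=4$.

The value $\mathrm{TC}(K_2)=4$ is due to Cohen and Vandembroucq [CV], and $\mathrm{TC}_r(K_2)$ for $r\geq3$ was found in [GGGL]. Our proof uses neither result. For $n\ge3$, Davis [Da] obtained $n+2\le \mathrm{TC}(K_n)\le 2n$ and left the value open; see also [DR]. Remark 4.3 discusses a smaller upper bound asserted in [DS].

Both gaps in (1) can be prescribed independently.

**Theorem B.** *Let $r\ge2$ and $a,b\ge0$, with $k=a+b\ge1$. Let $n>k$ satisfy $n\ge2^ak$. There is a group $G$ with a finite $n$-dimensional $K(G,1)$ such that*
$$\mathrm{pTC}_r(G)=rn-a-b,\qquad \mathrm{dTC}_r(G)=rn-a,\qquad \mathrm{TC}_r(G)=rn.$$
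*If $b=0$, the same group works for all $r$.*

Taking $r=2$, $a=0$ and $b=n-1$ gives $\mathrm{pTC}=n+1$ and $\mathrm{dTC}=2n$. Both invariants always lie between $\operatorname{cd}G$ and $2\operatorname{cd}G$. So the conjecture of [JK] fails by asymptotically the largest possible factor.

**Theorem C.** *For every $k\ge2$ there is a closed aspherical manifold $M$ of dimension $n=k2^k$ such that, for all $r\ge2$,*
$$\mathrm{dTC}_r(M)\le rn-k,\qquad \mathrm{TC}_r(M)\ge rn-1.$$

### Method

We follow the strategy of Grant's paper on symmetrized topological complexity [G1]. There, upper bounds come from equivariant obstruction theory and the connectivity of the fixed sets of the fibre. Lower bounds come from the cohomology of a strict orbit space.

Our problem has no imposed finite symmetry. We create one by dividing out a diagonal torus action, a device used for free actions in [G2]. The resulting finite isotropy groups can act without fixed points on the join that governs $\mathrm{TC}$. In the space of measures that governs $\mathrm{dTC}$, their fixed sets are highly connected as long as their orders are small.

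## 2. Equivariant descriptions

We work with compactly generated spaces, and "$\Gamma$-complex" means $\Gamma$-CW complex. We use the following standard consequence of induction over cells. If $Y^H$ is contractible for every isotropy group $H$ of a $\Gamma$-complex $J$, then there is a $\Gamma$-map $J\to Y$, unique up to $\Gamma$-homotopy.

Let $X$ be a finite connected aspherical complex and $G=\pi_1X$. Put
$$\Gamma=G^r,\qquad S=\Gamma/\Delta,$$
where $\Delta$ is the diagonal subgroup. The universal cover $\widetilde X^r$ is a contractible free $\Gamma$-complex.

Let $\Sigma_j(S)$ be the $j$-skeleton of the full simplex on $S$. It is the space of probability measures on $S$ with at most $j+1$ atoms. The following descriptions are essentially contained in [FGLO, FO, KW, JK].

**Lemma 2.1.**

1. *$\mathrm{TC}_r(X)\le j$ if and only if there is a $\Gamma$-map from $\widetilde X^r$ to the join $S^{*(j+1)}$.*
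2. *$\mathrm{dTC}_r(X)\le j$ if and only if there is a $\Gamma$-map $\widetilde X^r\to\Sigma_j(S)$.*
3. *$\mathrm{pTC}_r(G)\le j$ if and only if there is a $\Gamma$-map from $\widetilde X^r$ to a $\Gamma$-complex of dimension at most $j$, each of whose isotropy groups has a finite orbit in $S$.*

*Proof.* The fibration $e_r$ is fibre homotopy equivalent to the covering $\widetilde X^r\times_\Gamma S\to X^r$. Sections of a bundle associated to $\widetilde X^r\to X^r$ are equivariant maps from $\widetilde X^r$ to its fibre. This gives (2). Together with Schwarz's join criterion [Sch], it gives (1).

By [JK], the barycentric subdivision of the full simplex on $S$ is a classifying space for their family $\mathcal P_r$. By definition, $\mathrm{pTC}_r(G)\le j$ means that $\widetilde X^r$ maps equivariantly to the $j$-skeleton of this subdivision. That skeleton is a complex as in (3). Conversely, a subgroup with a finite orbit in $S$ has a nonempty convex fixed set in the simplex. So every complex as in (3) maps equivariantly and cellularly to the subdivision. ∎

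The definitions in [DJ] and [KW] use different topologies on measures. These give $\Sigma_j(S)$ its metric and its CW topology, respectively, and the choice does not affect (2). Indeed, subtract $1/(2j+2)$ from every weight, discard negative weights, and renormalize. This map is equivariant and locally takes values in a single simplex, so it is continuous from the metric to the CW topology. Our results therefore hold for both definitions.

We also use the standard bound $\mathrm{TC}_r(X)\le r\dim X$.

## 3. The upper bound

The following lemma is a cell-by-cell version of the obstruction argument in [G1, §3].

**Lemma 3.1.** *Let $W$ be a $\Gamma$-complex that receives a $\Gamma$-map from $\widetilde X^r$. Suppose that, for each cell $\sigma$, every orbit of its stabilizer in $S$ has at most $q_\sigma<\infty$ elements. Then*
$$\mathrm{pTC}_r(G)\le\dim W,\qquad \mathrm{dTC}_r(X)+1\le\sup_\sigma\, q_\sigma(\dim\sigma+1).$$

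*Proof.* The first inequality is Lemma 2.1(3).

For the second, suppose the supremum is finite and call it $j+1$. We construct a $\Gamma$-map $W\to\Sigma_j(S)$ by induction over skeleta. To extend it over the orbit of an $e$-cell $\sigma$ with stabilizer $H$, it suffices that $\Sigma_j(S)^H$ be $(e-1)$-connected.

An $H$-invariant measure of finite support is uniquely a convex combination of uniform measures on $H$-orbits. So $\Sigma_j(S)^H$ is a simplicial complex whose vertices are the $H$-orbits. Its simplices are the sets of orbits of total size at most $j+1$.

Since $q_\sigma(e+1)\le j+1$, this complex contains the whole $e$-skeleton of the simplex on the set of orbits. It is therefore $(e-1)$-connected. ∎

Let $F$ be a finite subgroup of $T^k=\mathbb R^k/\mathbb Z^k$, and let $N$ be a finite connected aspherical $F$-complex. The quotient
$$X=T^k\times_FN$$
by the diagonal action is a finite aspherical complex of dimension $n=k+\dim N$.

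To describe its fundamental group, let $\widetilde F\subset\mathbb R^k$ be the preimage of $F$. Let $\overline G$ be the group of pairs consisting of an element of $F$ and a lift of its action to $\widetilde N$. Then
$$G=\{(\lambda,g)\in\widetilde F\times\overline G:\ \lambda\text{ and }g\text{ have the same image in }F\},\tag{2}$$
acting on $\widetilde X=\mathbb R^k\times\widetilde N$. The subgroup $\mathbb Z^k\times1$ is central.

**Proposition 3.2.** *In this situation, $\mathrm{pTC}_r(G)\le rn-k$ and*
$$\mathrm{dTC}_r(X)+1\le\max_{F'}\ |F'|\,\bigl(r\dim N^{F'}+(r-1)k+1\bigr),$$
*where $F'$ runs over the subgroups of $F$ with $N^{F'}\neq\emptyset$.*

*Proof.* Divide $\widetilde X^r$ by the diagonal translation action of $\mathbb R^k$ to obtain
$$W=\bigl((\mathbb R^k)^r/\mathbb R^k\bigr)\times\widetilde N^r.$$
The group $\Gamma$ acts on the first factor through a lattice of translations. Give that factor the corresponding cubical structure. With the product cells, $W$ is a $\Gamma$-complex of dimension $rn-k$.

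Let $H$ be the stabilizer of a cell $\sigma=c\times\sigma_1\times\dots\times\sigma_r$. Its elements have the form $((\lambda,g_1),\dots,(\lambda,g_r))$, with a common $\lambda$ and with $g_i$ fixing $\sigma_i$. Reducing $\lambda$ modulo $\mathbb Z^k$ gives a homomorphism $H\to F$. Call its image $F'$.

Since $\pi_1N$ acts freely on $\widetilde N$, the kernel is the diagonal copy of $\mathbb Z^k$. This kernel is central in $\Gamma$ and lies in $\Delta$, so it acts trivially on $S$. Hence every $H$-orbit in $S$ has at most $|F'|$ elements.

The image of each $\sigma_i$ in $N$ is fixed by $F'$. Thus $\dim\sigma\le r\dim N^{F'}+(r-1)k$, and Lemma 3.1 applies. ∎

## 4. Klein bottles: proof of Theorem A

Put $m=n-1$ and $X=K_n=T^1\times_{\mathbb Z/2}T^m$. The involution $-1$ of $T^m$ has isolated fixed points. Proposition 3.2 gives
$$\mathrm{dTC}_r(K_n)+1\le\max\{rn,\,2r\}=rn.$$
By (1), it remains to prove $\mathrm{pTC}_r\ge rn-1$ and $\mathrm{TC}_r\ge rn$. All cohomology in this section has coefficients in $\mathbb F_2$.

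### 4.1. A space with contractible fixed sets

The group $G=\mathbb Z^m\rtimes\mathbb Z$ acts on $\widetilde X=\mathbb R^m\times\mathbb R$ by
$$(v,\ell)(x,t)=((-1)^\ell x+v,\ t+\ell).$$
Write elements of $\Gamma$ as $((v_1,\ell_1),\dots,(v_r,\ell_r))$. As in Section 3, put
$$V=\mathbb R^r/\mathbb R(1,\dots,1),\qquad W=(\mathbb R^m)^r\times V.$$

Let $E=\{\pm1\}^r/\pm(1,\dots,1)$. The group $\Gamma$ acts on $E$ by multiplying the $i$th entry by $(-1)^{\ell_i}$. For $\varepsilon\in E$ define
$$L_\varepsilon=\{(\varepsilon_1u,\dots,\varepsilon_ru):u\in\mathbb R^m\}\times0\ \subset W.$$
Distinct subspaces $L_\varepsilon$ meet only in $0$. The linear part of $\gamma\in\Gamma$ carries $L_\varepsilon$ to $L_{\gamma\varepsilon}$.

Let $Y$ be the double mapping cylinder of the $\Gamma$-maps
$$W\longleftarrow W\times E\longrightarrow\coprod_{\varepsilon\in E}W/L_\varepsilon.\tag{3}$$
This construction is modelled on the pushouts of Lück and Weiermann [LW].

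**Lemma 4.1.** *If $H\le\Gamma$ has a finite orbit in $S$, then $Y^H$ is contractible. In particular, $Y$ is contractible.*

*Proof.* A finite-index subgroup of $H$ lies in some conjugate $\gamma\Delta\gamma^{-1}$. Every element of $H$ therefore has a positive power in this conjugate, and so satisfies $\ell_1=\dots=\ell_r$. Consequently $H$ acts trivially on $E$ and on $V$.

Let $H^+\le H$ be the subgroup on which $\ell_1$ is even. It has index at most two and acts on $W$ by translations. The translations in $\gamma\Delta\gamma^{-1}$ have their vectors in $L_\eta$, where $\eta=\gamma[1,\dots,1]$. Taking powers shows that all translation vectors of $H^+$ lie in $L_\eta$.

Suppose these vectors are all zero. Then $H$ acts on $W$ through a group of order at most two. So $W^H$ and all the $(W/L_\varepsilon)^H$ are nonempty affine spaces. The space $Y^H$ is the union along $W^H$ of the mapping cylinders of the maps $W^H\to(W/L_\varepsilon)^H$. It is contractible.

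Otherwise some translation vector is nonzero, and it lies in no $L_\varepsilon$ with $\varepsilon\ne\eta$. Then $Y^H=(W/L_\eta)^H$. This is a nonempty affine space, because $H$ acts on $W/L_\eta$ through a group of order at most two. ∎

### 4.2. A vanishing lemma

Let $\Lambda\le\Gamma$, and let $U$ be a contractible $\Lambda$-complex. For $2\le i\le r$, the function $t_1-t_i$ induces a map $(W\times U)/\Lambda\to\mathbb R/\mathbb Z$. Let
$$\tau_i\in H^1((W\times U)/\Lambda)$$
be the pullback of the generator.

Let $\varphi:\widetilde X^r\to W\times U$ be a $\Lambda$-map whose first component is the projection. Write $\bar\varphi$ for the induced map of orbit spaces.

**Lemma 4.2.** *Suppose there is a $\Lambda$-map $f:\widetilde X^r\to J$, where $J$ is a $\Lambda$-complex of dimension at most $j$. Suppose each isotropy group of $J$ has a finite orbit in $S$ and acts trivially on $U$. Then*
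$$\bar\varphi^*(\tau_2\,c)=0\quad\text{for all } c\in H^i((W\times U)/\Lambda)\text{ with } i\ge j.$$

*Proof.* Put $\delta(\varepsilon)=0$ if $\varepsilon_1=\varepsilon_2$, and $\delta(\varepsilon)=1$ otherwise. The function
$$t_1-t_2+\delta(\varepsilon)\in\mathbb R/2\mathbb Z$$
on $W\times E$ is $\Gamma$-invariant. It lifts $t_1-t_2$ through the double cover $\mathbb R/2\mathbb Z\to\mathbb R/\mathbb Z$. So $\tau_2$ pulls back to zero on $(W\times E\times U)/\Lambda$.

The orbit space $(Y\times U)/\Lambda$ is the double mapping cylinder obtained from (3) by multiplying by $U$ and dividing by $\Lambda$. By Mayer–Vietoris, $\tau_2c$ extends to a class $\widehat c\in H^{i+1}((Y\times U)/\Lambda)$.

By Lemma 4.1, $(Y\times U)^H$ is contractible for each isotropy group $H$ of $J$. Hence there is a $\Lambda$-map $g:J\to Y\times U$. Since $\widetilde X^r$ is free and $Y\times U$ is contractible, $gf$ is $\Lambda$-homotopic to $\varphi$ as a map to $Y\times U$. Therefore
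$$\bar\varphi^*(\tau_2c)=\bar f^*\bar g^*\widehat c.$$
This vanishes because $\dim J/\Lambda\le j<i+1$. ∎

For $r=2$, the quotient $(\mathrm{Cone}(E)\times V)/\Gamma$ is a Möbius band, and $\tau_2$ comes from its first cohomology relative to the boundary. Grant uses the same relative class to compute the symmetrized complexity of the circle [G1, §6].

### 4.3. The bound $\mathrm{pTC}_r\ge rn-1$

Take $U$ to be a point and $\Lambda=\mathbb Z^m\times G^{r-1}$. The coordinates $t_i-t_1$ on $V$ give
$$W/\Lambda\cong T^m\times K_n^{r-1},\qquad \widetilde X^r/\Lambda\cong (W/\Lambda)\times\mathbb R.$$
Thus $W/\Lambda$ is a closed manifold of dimension $rn-1$, and $\bar\varphi$ is a homotopy equivalence.

The class $\tau_2$ is nonzero. By Poincaré duality there is a class $c$ of degree $rn-2$ with $\tau_2c\ne0$. By Lemma 4.2, any complex as in Lemma 2.1(3) has dimension greater than $rn-2$.

### 4.4. The bound $\mathrm{TC}_r\ge rn$

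Take $\Lambda=\Gamma$. Define a homomorphism $\rho:\Gamma\to\mathbb Z/2$ by taking the first coordinate of $v_1+v_2$ modulo $2$. It vanishes on every conjugate of $\Delta$.

Let $U=S^\infty$, with $\Gamma$ acting through $\rho$ and the antipodal map. Let $w\in H^1((W\times U)/\Gamma)$ be the pullback of the generator of $H^1(\mathbb RP^\infty)$. Then $\bar\varphi^*w=\rho\in H^1(X^r)$.

Let $e$ be the first basis vector of $\mathbb R^m$, and put $o=(e/2,0,\dots,0)\in(\mathbb R^m)^r$. Its orbit is $o+\mathbb Z^{rm}$, and its stabilizer is
$$\Gamma_o=\langle(e,1)\rangle\times\langle(0,1)\rangle^{r-1}\cong\mathbb Z^r.$$
On $\Gamma_o$ we have $\rho=\ell_1\bmod2$. Let $D$ be the closed ball of radius $1/4$ about $o$. It is preserved by $\Gamma_o$ and is disjoint from its translates by all other elements of $\Gamma$.

Let $Z\le\Gamma_o$ be generated by $((0,2),\dots,(0,2))$. It acts trivially on $W\times U$. The proper action of $\Gamma_o/Z$ on $V\times U$ is free. Indeed, an element with a fixed point in $V$ has all $\ell_i$ equal. If they are even, it lies in $Z$. If they are odd, it acts antipodally on $U$.

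It follows that
$$(D\times V\times U)/\Gamma_o\longrightarrow(V\times U)/\Gamma_o$$
is a disc bundle of rank $rm$. Its interior is an open subset of $(W\times U)/\Gamma$. Extend its Thom class by zero to a class
$$\kappa\in H^{rm}((W\times U)/\Gamma).$$

The preimage of this disc bundle under $\bar\varphi$ is $(D\times\mathbb R^r)/\Gamma_o$. This is a tubular neighbourhood of the embedded torus
$$T_o=(\{o\}\times\mathbb R^r)/\Gamma_o\cong\mathbb R^r/\mathbb Z^r\subset X^r.$$
Since $\varphi$ preserves the $D$-coordinate, it pulls the Thom class back to the Thom class. So $\bar\varphi^*\kappa$ is Poincaré dual to $T_o$.

Let $s_1,\dots,s_r$ be the coordinate basis of $H^1(T_o)$. The classes $\bar\varphi^*w$ and $\bar\varphi^*\tau_i$ restrict to $s_1$ and $s_1+s_i$. Hence
$$\bigl\langle\bar\varphi^*(\kappa\,w\,\tau_2\cdots\tau_r),[X^r]\bigr\rangle=\Bigl\langle s_1\prod_{i=2}^r(s_1+s_i),[T_o]\Bigr\rangle=1.\tag{4}$$

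Suppose $\mathrm{TC}_r(X)\le rn-1$. By Lemma 2.1(1), $\widetilde X^r$ maps equivariantly to the join $J=S^{*rn}$, which has dimension $rn-1$. Its isotropy groups lie in conjugates of $\Delta$. So they fix a point of $S$ and act trivially on $U$.

Apply Lemma 4.2 to $c=\kappa w\tau_3\cdots\tau_r$, which has degree $rn-1$. The conclusion contradicts (4). This proves Theorem A. ∎

**Remark 4.3.** The arXiv version of [DS, Theorem 3.1] derives upper bounds for $\mathrm{TC}(K_n)$ from covers of $T^{2k}\times T^{2k}$ by $3k+1$ open sets. Each set is to admit a motion planner and to be invariant under the action of $(\mathbb Z/2)^2$ by inversion of the two factors. Bounds of this size would contradict Theorem A for large $n$.

No such cover exists. On such a set the two projections satisfy $p_1\simeq p_2$, and invariance gives $p_1\simeq-p_2$. So all of $H^1(T^{4k};\mathbb Q)$ restricts to zero on the set. The cup-length argument then requires at least $4k+1$ sets.

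## 5. Prescribing both gaps: proof of Theorem B

Let $F\le T^k$ be a nontrivial finite subgroup. Let $\Theta$ be the complete bipartite graph with vertex classes $\{1,2,3,4\}$ and $F$. The group $F$ fixes the first class and translates the second, so each nontrivial element has exactly four fixed points. For $d\geq1$ put
$$X=T^k\times_F\Theta^d,\qquad n=k+d.$$

The quotient $\Theta/F$ is a star with four leaves. By Bass–Serre theory, the group of lifts of $F$ to $\widetilde\Theta$ is
$$\Phi=F_1*F_2*F_3*F_4,$$
where each $F_i$ is a copy of $F$ mapping identically to $F$. By (2),
$$G=\pi_1X=\{(\lambda,\phi_1,\dots,\phi_d)\in\widetilde F\times\Phi^d:\text{ all entries have the same image in }F\}.$$

**Proposition 5.1.**

1. *$\mathrm{pTC}_r(G)=rn-k$.*
2. *Let $p$ be prime and $1\le c\le k$. Suppose $F$ contains $P=(\frac1p\mathbb Z/\mathbb Z)^c\times0$. Then $\mathrm{TC}_r(G)\ge rn-k+c$. If also $p>rn$, then $\mathrm{dTC}_r(G)\ge rn-k+c$.*

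The lower bound in (1) is the subgroup argument of [GLO, JK]. For (2) we apply that argument after dividing by a central subgroup.

*Proof.* We use two elementary facts.

**(i)** An element of $F_1*F_2$ that is conjugate in $\Phi$ to an element of $F_3*F_4$ is trivial. To see this, apply the retraction $\Phi\to F_1*F_2$ that kills $F_3$ and $F_4$.

**(ii)** Let $\Lambda\le\Gamma$, and let $\Lambda\to\Lambda'$ be a homomorphism. Suppose $\widetilde X^r$ maps $\Lambda$-equivariantly to a free $\Lambda'$-complex $J$ of dimension at most $j$. Then $H^i(\Lambda';M)\to H^i(\Lambda;M)$ is zero for all $i>j$ and all $\Lambda'$-modules $M$. This holds because $B\Lambda\to B\Lambda'$ factors through $J/\Lambda'$ up to homotopy.

*Proof of (1).* The upper bound is Proposition 3.2.

Let $\pi_{12}$ and $\pi_{34}$ be the kernels of $F_1*F_2\to F$ and $F_3*F_4\to F$. They are nontrivial finitely generated free groups. The subgroup
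$$\Lambda_0=(0\times\pi_{12}^d)\times(\mathbb Z^k\times\pi_{34}^d)^{r-1}\le\Gamma$$
is torsion-free and has cohomological dimension $rn-k$.

An element of $\Gamma$ fixes a point of $S$ only if its $r$ entries are conjugate. By (i), $\Lambda_0$ acts freely on $S$. So no nontrivial subgroup of $\Lambda_0$ has a finite orbit, and $\Lambda_0$ acts freely on any complex as in Lemma 2.1(3). Applying (ii) to the identity of $\Lambda_0$ gives the lower bound.

*Proof of (2).* Let $P_i\le F_i$ be the copy of $P$. Define
$$A=\{(\lambda,\phi_1,\dots,\phi_d)\in G:\ \lambda\in(\tfrac1p\mathbb Z)^c\times0,\ \ \phi_i\in P_1*P_2\},$$
$$B=\{(\lambda,\phi_1,\dots,\phi_d)\in G:\ \lambda\in(\tfrac1p\mathbb Z)^c\times\mathbb Z^{k-c},\ \ \phi_i\in P_3*P_4\}.$$
Both contain the central subgroup $C=\mathbb Z^c\times0$ of $G$. There is an isomorphism $B\cong A\times\mathbb Z^{k-c}$ respecting $C$. Put
$$\Lambda=A\times B^{r-1},\qquad \Lambda'=A/C\times(B/C)^{r-1}.$$

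*Step 1: the map $A\to A/C$ is nonzero on cohomology in degree $c+d$.*

Let $\pi=\ker(P_1*P_2\to P)$, a free group of rank $|P|-1$. Then $P_1*P_2=\pi\rtimes P_1$. Regard $M_0=H_1(\pi;\mathbb F_p)$ as a $P$-module.

The map $xg\mapsto[x]$, for $x\in\pi$ and $g\in P_1$, is a crossed homomorphism. Its class $\alpha\in H^1(P_1*P_2;M_0)$ restricts to the identity in $H^1(\pi;M_0)=\operatorname{End}(M_0)$.

Let $\alpha_1,\dots,\alpha_d$ be the pullbacks of $\alpha$ along the $d$ projections of $A/C$. Let $t\in H^c(P;\mathbb F_p)$ be the product of the $c$ coordinate classes. With $M=M_0^{\otimes d}$, consider
$$u=t\,\alpha_1\cdots\alpha_d\in H^{c+d}(A/C;M).$$

The spectral sequence of the extension
$$1\to\pi^d\to A\to(\tfrac1p\mathbb Z)^c\to1$$
is concentrated in the rectangle $[0,c]\times[0,d]$. Its top corner gives
$$H^{c+d}(A;M)\cong H^c\bigl((\tfrac1p\mathbb Z)^c;H^d(\pi^d;M)\bigr)=H^c\bigl((\tfrac1p\mathbb Z)^c;\operatorname{End}(M)\bigr),$$
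where the action on $\operatorname{End}(M)$ is by conjugation.

By multiplicativity, the pullback of $u$ corresponds to $\pm t'\otimes\mathrm{id}_M$. Here $t'$ is the pullback of $t$, and it generates $H^c((\frac1p\mathbb Z)^c;\mathbb F_p)$.

The trace $\operatorname{End}(M)\to\mathbb F_p$ is equivariant. It sends this class to $\pm(|P|-1)^d\,t'\ne0$. So $u$ pulls back nontrivially to $A$.

The group $A$ has a finite classifying space, so the Künneth formula over $\mathbb F_p$ applies. Take the cross product of $r$ copies of $u$ and $r-1$ top classes of $\mathbb Z^{k-c}$. It follows that
$$H^{rn-k+c}(\Lambda';M^{\otimes r})\to H^{rn-k+c}(\Lambda;M^{\otimes r})\quad\text{is nonzero.}\tag{5}$$

*Step 2: the bound for $\mathrm{TC}_r$.*

Let $S'$ be the coset space of the diagonal in $(G/C)^r$. There is an equivariant map $S\to S'$.

The group $\Lambda'$ acts freely on $S'$. Indeed, an element with a fixed point has all $r$ entries conjugate in $G/C$. By (i), its first entry has all $\phi_i=1$. That entry is then trivial in $A/C$, and hence all entries are trivial.

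If $\mathrm{TC}_r(G)\le j$, then $\widetilde X^r$ maps equivariantly to the free $j$-dimensional $\Lambda'$-complex $(S')^{*(j+1)}$. By (ii) and (5), $j\ge rn-k+c$.

*Step 3: the bound for $\mathrm{dTC}_r$.*

Suppose $p>rn$, and let $j=\mathrm{dTC}_r(G)$. We may assume $j<rn$. There is an equivariant map $\widetilde X^r\to\Sigma_j(S')$.

The stabilizer in $\Lambda'$ of a simplex acts freely on its vertices, so its order is at most $j+1<p$. On the other hand, $\Lambda'\to P^r$ has torsion-free kernel, so every finite subgroup of $\Lambda'$ is a $p$-group. All these stabilizers are therefore trivial.

Thus $\Sigma_j(S')$ is a free $\Lambda'$-complex. Again (ii) and (5) give $j\ge rn-k+c$. ∎

**Example 5.2.** Take $k=d=1$, $F=\mathbb Z/5$ and $r=2$. Then
$$G=\langle x_1,x_2,x_3,x_4\mid x_1^5=x_2^5=x_3^5=x_4^5\rangle$$
has $\mathrm{pTC}(G)=3$ and $\mathrm{dTC}(G)=4$. This is a two-dimensional counterexample to the conjecture of [JK].

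**Proof of Theorem B.** Choose a prime $p>rn$. Put $d=n-k$ and
$$F=Q_b\times Q_a\subset T^b\times T^a,\qquad Q_b=(\tfrac1{2p}\mathbb Z/\mathbb Z)^b,\quad Q_a=(\tfrac12\mathbb Z/\mathbb Z)^a.$$
When $b=0$, this does not depend on $p$ or $r$.

Proposition 5.1(1) gives $\mathrm{pTC}_r(G)=rn-a-b$. Part (2), with the prime $2$ and $c=k$, gives $\mathrm{TC}_r(G)=rn$.

We also have $\mathrm{dTC}_r(G)\ge rn-a$. For $b\geq1$, this is part (2) with the prime $p$ and $c=b$. For $b=0$, it follows from $\mathrm{dTC}_r\ge\mathrm{pTC}_r$.

The matching upper bound is clear if $a=0$. For $a\ge1$, write
$$X=T^a\times_{Q_a}N,\qquad N=T^b\times_{Q_b}\Theta^d.$$
Since $Q_b$ acts freely on $T^b$, an element of $Q_a$ fixes $[t,x]\in N$ exactly when it fixes $x$. So every nontrivial subgroup of $Q_a$ has a fixed set of dimension $b$. Proposition 3.2 gives
$$\mathrm{dTC}_r(G)+1\le\max\{rn-a+1,\ 2^a(rk-a+1)\}.$$
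Since $2^ak\le n$, the second entry is at most $rn-2^a(a-1)\le rn-a+1$. ∎

## 6. Closed manifolds: proof of Theorem C

Put $d=k(2^k-1)$, and let $\Pi$ be the $d$-dimensional permutohedron. Its facets $\Pi_I$ are indexed by the proper nonempty subsets $I\subset\{1,\dots,d+1\}$. A collection of facets has a common point exactly when the indexing sets form a chain.

Let $e_1,\dots,e_d$ be the standard basis of $(\mathbb Z/2)^d$. The *Tomei manifold* is
$$N=\bigl(\Pi\times(\mathbb Z/2)^d\bigr)/\sim,\qquad (x,g)\sim(x,g+e_{|I|})\ \text{ for }x\in\Pi_I.$$
It is a closed connected aspherical $d$-manifold. The action of $(\mathbb Z/2)^d$ on it is locally modelled on the coordinate reflections of $\mathbb R^d$ [To, MD].

Let $F=(\frac12\mathbb Z/\mathbb Z)^k$. List every nontrivial character of $F$ exactly $k$ times as $\chi_1,\dots,\chi_d$, with $\chi_1,\dots,\chi_k$ a basis. Let $F$ act on $N$ through $(\chi_1,\dots,\chi_d)$. Then
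$$M=T^k\times_FN$$
is a closed aspherical manifold of dimension $n=k2^k$.

**Upper bound.** A subgroup $F'\le F$ of order $q$ is killed by exactly $k(2^k/q-1)$ of the $\chi_i$. This number is $\dim N^{F'}$. Therefore
$$q\bigl(r\dim N^{F'}+(r-1)k+1\bigr)=rn-q(k-1)\le rn-k+1.$$
Proposition 3.2 gives $\mathrm{dTC}_r(M)\le rn-k$.

**Lower bound.** Let $N_I\subset N$ be the preimage of $\Pi_I$. Let $x_I\in H^1(M;\mathbb F_2)$ be Poincaré dual to the hypersurface $T^k\times_FN_I$.

For a maximal chain $I_1\subset\dots\subset I_d$, the corresponding hypersurfaces meet transversally in one copy of the torus $T^k/F$. On this torus, $x_{I_i}$ restricts to the first Stiefel–Whitney class of the line bundle defined by $\chi_i$. For $i\le k$, these classes form a basis of $H^1(T^k/F;\mathbb F_2)$. Hence
$$(x_{I_1}\cdots x_{I_d})(x_{I_1}\cdots x_{I_k})=\omega,$$
where $\omega$ generates $H^n(M;\mathbb F_2)$.

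Apply this to the chain of initial segments and to the chain of final segments of $\{1,\dots,d+1\}$. No member of the first chain is comparable with a member of the second, so the corresponding hypersurfaces are disjoint. We obtain degree-one classes with
$$y_1\cdots y_n=z_1\cdots z_n=\omega,\qquad y_iz_j=0\ \text{ for all }i,j.$$

Put $z'=z_1\cdots z_{n-1}$, which is nonzero. Write $u^{(s)}$ for the pullback of a class $u$ from the $s$th factor of $M^r$. The relations $y_iz_j=0$ give
$$\prod_{i=1}^n\bigl(y_i^{(1)}+y_i^{(2)}\bigr)\prod_{j=1}^{n-1}\bigl(z_j^{(1)}+z_j^{(2)}\bigr)=\omega^{(1)}z'^{(2)}+z'^{(1)}\omega^{(2)}.$$
Every $y_i^{(1)}$ annihilates this class. Multiplying it by $\prod_{s=3}^r\prod_{i=1}^n(y_i^{(1)}+y_i^{(s)})$ therefore gives
$$\bigl(\omega^{(1)}z'^{(2)}+z'^{(1)}\omega^{(2)}\bigr)\,\omega^{(3)}\cdots\omega^{(r)}\ne0.$$
This is a product of $rn-1$ classes that vanish on the diagonal. The zero-divisor bound [Fa, Ru] gives $\mathrm{TC}_r(M)\ge rn-1$. ∎

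In Theorems B and C, the gap we obtain between $\mathrm{TC}_r$ and $\mathrm{dTC}_r$ grows logarithmically with the dimension. We do not know whether it can grow linearly.
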